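\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\rm F}}
\newcommand{\PP}{{\rm P}}
\newcommand{\TT}{{\rm T}}
\newcommand{\p}{{\bf p}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\cc}{{\bf c}}
\newcommand{\U}{{\bf U}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\Max}{{\rm Max}}
\newcommand{\tG}{\tilde G}
\newcommand{\tM}{\tilde M}
\newcommand{\eps}{\epsilon}
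\newcommand{\inv}{^{-1}}

\begin{document}
\title{Non-commutative Zariski curves and their classical limit: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Zilber's theorems on two series of nonclassical Zariski curves: each curve is recovered from a noncommutative algebra, and each series converges to a $U(1)$-gauge field. Both theorems follow from finding the curve inside a classical space. The existence of non-algebraic Zariski curves is proved by an elementary reduction to positive characteristic.
\end{abstract}

\section{Introduction}

Zariski geometries axiomatise the Zariski topologies on the powers of a smooth curve. Hrushovski and Zilber [HZ] proved that the nonlinear ones are finite covers of algebraic curves, and constructed covers which no algebraically closed field interprets. Zilber [Z] studied two series of covers, $\PP_N$ over the affine line and $\TT_N$ over the algebraic torus. In both, two commuting translations of the base lift to maps whose commutator has order $N$.

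There are two main theorems in [Z]. The first recovers the cover from the states of a noncommutative algebra, which over $\C$ carries a natural involution. The second identifies the Hausdorff limit of the covers, as $N\to\infty$, with a circle bundle carrying a connection of nonzero curvature. The first is proved by writing down ``semi-definable'' functions on each cover and matching their values with eigenvectors. For the second, the action of the real Heisenberg group is discretised by means of integer parts and the error is estimated.

We obtain both theorems, for both series at once, from one observation (Lemma~\ref{emb}): the cover embeds in any space over the base on which the translations lift with the right commutator. Taking for this space the spectrum of a commutative algebra gives the reconstruction (Theorem~\ref{rec}), and the semi-definable functions are then just its coordinates. Taking the circle bundle itself gives the limit (Theorem~\ref{lim}). Each cover lies in its limit, with its operations acting \emph{exactly} as parallel transports, so no discretisation is needed. The proof of the lemma is the choice of one point in each orbit, as in the uniqueness of the cover in [HZ, Proposition 10.1]. Only its use here is ours.

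We also reprove the theorem that non-algebraic Zariski curves exist. The argument of [Z] identifies the interpreted field with the ambient one by a theorem of Poizat, and then uses the automorphism groups of curves and a theorem of Malcev. For related structures, [SSZ] uses Poizat's theorem and Kummer theory; see also [Su]. We need none of these. Ax's method [A] moves a supposed interpretation to positive characteristic, where one commutator identity refutes it.

The limit theorem as printed in [Z] needs two repairs: the metric must be adapted to the connection (or convergence taken on bands), and the steps on the torus must be rescaled. We show in \ref{compare} why they are necessary. The limiting gauge fields are unchanged. References to [Z] are to the 2007 preprint. Where its signs are inconsistent we follow its lists of defining relations.

\section{Non-algebraic Zariski geometries}

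\begin{Theo}\label{nonalg}
Some irreducible pre-smooth Zariski structure of dimension $1$ is interpretable in no algebraically closed field. The structure $\PP_N$ below is an example for every $N\ge2$.
\end{Theo}

\bpk {\bf The construction} ([HZ], [Z]).
Let $\F$ be an algebraically closed field whose characteristic does not divide $N$, and let $\eps$ generate the group $\F[N]$ of $N$th roots of unity. Put
$$\tG=\langle \uu,\vv:\ \cc=[\uu,\vv]\mbox{ is central},\ \cc^N=1\rangle,\qquad [\uu,\vv]=\vv\uu\vv\inv\uu\inv .$$
In this quotient of the integer Heisenberg group, $H=\langle\cc\rangle$ has order $N$ and $G=\tG/H\cong\Z^2$. Let $G$ act freely on a curve $M$ in one of two ways.
\begin{itemize}
\item[(P)] $M=\F$ has characteristic $0$, $\uu\lambda=a+\lambda$ and $\vv\lambda=b+\lambda$, where $a,b$ are additively independent.
\item[(T)] $M=\F^*$, $\uu\lambda=a\lambda$ and $\vv\lambda=b\lambda$, where $a,b$ are multiplicatively independent.
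\end{itemize}
Choose a set $S$ of orbit representatives. Let $\tM=\tG\times S$, with $\tG$ acting on the left, and let $\p(\gamma,s)=\gamma s\in M$. The fibres of $\p$ are the $H$-orbits. The language consists of the maps $\gamma\in\tG$ and the relations $\p(t)\in V$, for Zariski closed $V\subseteq M^n$. The closed sets are those given by positive quantifier-free formulas with parameters. This structure is $\PP_N$ in case (P) and $\TT_N$ in case (T).

A {\bf $\tG$-space over $M$} is a $\tG$-set $B$ on which $H$ acts freely, together with an equivariant surjection $\p:B\to M$. The whole of $\tG$ then acts freely on $B$, since stabilisers lie in $H$.
\epk

\begin{Lemm}\label{emb}
For every $\tG$-space $B$ over $M$ there is a map $j:\tM\to B$ commuting with $\tG$ and $\p$. Any such map is an embedding whose image meets each fibre in one $H$-orbit. It is an isomorphism if the fibres of $B$ have $N$ points.
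\end{Lemm}

\pf Choose $t_s\in B$ above each $s\in S$ and put $j(\gamma,s)=\gamma t_s$. A fibre of $\tM$ is an $H$-orbit and $H$ acts freely on $B$. So any such $j$ maps each fibre bijectively onto an $H$-orbit above the same point. \qed

Sections 3 and 4 use nothing else from this section. We turn to Theorem~\ref{nonalg}.

\begin{Lemm}\label{notint}
For $N\ge2$, no algebraically closed field interprets $\PP_N$.
\end{Lemm}

\pf The structure $\PP_N$ interprets a model of the following two-sorted first-order sentence $\Phi$.
\begin{quote}
$F$ is a field with $N\cdot1\ne0$, and $a,b\in F$. The map $\p:D\to F$ is onto. The permutations $\uu,\vv$ of $D$ lift the translations by $a,b$ and commute with $\cc=[\uu,\vv]$. Each fibre of $\p$ is a $\cc$-cycle of length $N$.
\end{quote}

In a model of $\Phi$ the field has characteristic $0$. For if its characteristic is a prime $\ell$, then $\uu^\ell$ and $\vv^\ell$ preserve each fibre. They commute with $\cc$, so on a fibre they are powers of $\cc$ and commute with each other. But $[\uu^\ell,\vv^\ell]=\cc^{\ell^2}$. Hence $N\mid\ell^2$, which is impossible as $N\geq 2$ and $\ell\nmid N$.

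We use two standard facts [M]. Algebraically closed fields eliminate imaginaries, and a sentence true in some algebraically closed field is true in $\overline{\mathbb F}_q$ for some prime $q$. If $\PP_N$ were interpretable, the first fact would give formulas which, for some parameters, define a model of $\Phi$ in an algebraically closed field. The existence of such parameters is a sentence, so it holds in some $\overline{\mathbb F}_q$. A positive power of Frobenius fixing the parameters induces an automorphism of the defined field, and so fixes its elements $1,\,1+1,\dots$ It fixes only finitely many tuples of a given length. Thus the defined field has positive characteristic, a contradiction. \qed

The next lemma is a case of [HZ, Proposition 10.1]. We check it directly.

\begin{Lemm}\label{zar}
$\tM$ is an irreducible pre-smooth Zariski structure of dimension $1$. That is, the closed sets form Noetherian topologies, and:
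\begin{itemize}
\item[\rm(Z0)] diagonals are closed, and maps whose coordinates are projections or constants are continuous;
\item[\rm(Z1)] projections of closed sets are constructible;
\item[\rm(Z2)] $\tM$ is irreducible, and those fibres of a closed subset of $\tM^n\times\tM$ which differ from $\tM$ have bounded finite size;
\item[\rm(Z3)] $\dim\tM^n=n$, and for irreducible closed $C,C'\subseteq\tM^n$ each component of $C\cap C'$ has dimension at least $\dim C+\dim C'-n$.
\end{itemize}
\end{Lemm}

\pf A closed set is a finite union of \emph{basic} sets, each given by a condition $\p(t)\in V$ and finitely many equations $t_i=\gamma t_j$ or $t_i=d$. Axiom (Z0) is clear. To eliminate $t_n$, substitute for it if an equation expresses it through another variable or a constant. Otherwise it occurs only in equations $t_n=\gamma t_n$, which are always true or always false, and we project $V$ by Chevalley's theorem. This also works for constructible $V$, and gives (Z1). Likewise a fibre of a basic set either has at most one point or is the preimage of a fibre of $V$. This gives (Z2).

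Let $W\subseteq M^n$ be closed and irreducible. A \emph{$W$-equation} is an equation whose image, $\lambda_i=\gamma\lambda_j$ or $\lambda_i=\p(d)$, holds throughout $W$. A \emph{cell over $W$} is a class of points of $\p\inv(W)$ satisfying the same $W$-equations. Group the nonconstant coordinates of $W$ into blocks of $G$-translates and choose a leader in each block. A cell is specified by the values of the constant coordinates and by equations $t_i=\gamma_it_j$ tying each remaining coordinate to its leader. There are $N$ choices for each of these, and the leaders move freely in their fibres. So there are finitely many cells over $W$, and each is basic and maps onto $W$. We need two facts.

(a) \emph{If $C$ is a cell over $W$ and $Q$ is closed, then $C\subseteq Q$ or $\p(C\cap Q)$ is not dense in $W$.} A $W$-equation holds on all of $C$ or nowhere on it. Any other equation confines $\p(t)$ to a proper closed subset of $W$. The claim is also clear for $\p(t)\in V$, and it passes to finite unions and intersections.

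(b) \emph{If the images of the equations of a basic set hold on $V$, the set is a union of cells over components of $V$.} This is immediate from the definition. Shrinking $V$, we can always arrange the hypothesis.

By (a) cells are irreducible. By (a), (b) and induction on $\dim W$, their closed subsets satisfy the descending chain condition. So the topologies are Noetherian and the irreducible closed sets are the cells. A cell $C$ over $W$ has dimension $\dim W$: its proper subcells lie over proper subvarieties by (a), and it contains a cell over each irreducible subvariety by (b). Finally, cells over $W$ and $W'$ intersect in a union of cells over components of $W\cap W'$. So (Z3) follows from the same inequality in the smooth variety $M^n$. \qed

Lemmas~\ref{notint} and~\ref{zar} prove Theorem~\ref{nonalg}.

\section{The two examples and their algebras}

\bpk {\bf The affine line and the torus.}\label{omega}
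We let $\tG$ act on an affine curve $\Omega$. In case (P), put $\Omega=\F\times\F[N]\times\F[N]$ and
$$\uu(\mu,\xi,\zeta)=(a+\mu,\eps\xi,\zeta),\quad \vv(\mu,\xi,\zeta)=(b+\mu,\xi,\xi\zeta),\quad \p=\mu .$$
In case (T), fix $\alpha,\beta$ with $\alpha^N=a$, $\beta^N=b$. Put $\Omega=\F^*\times\F[N]$ and
$$\uu(\mu,\xi)=(\alpha\mu,\eps\xi),\quad \vv(\mu,\xi)=(\beta\xi\mu,\xi),\quad \p=\mu^N .$$
The commutator $\cc$ multiplies $\zeta$, respectively $\mu$, by $\eps$ and fixes the other coordinates. Thus $\Omega$ is a $\tG$-space over $M$, and the map $(\p,\xi):\Omega\to M\times\F[N]$ is onto and $N$-to-$1$.
\epk

\bpk {\bf The operator algebra.}\label{alg}
Let $\XX$ be the coordinate ring of $\Omega$, and write $\X,\Y,\ZZ$ for the functions $\mu,\xi,\zeta$. Let $\Ac$ be generated by $\XX$ and invertible elements $\U,\V$, subject to
$$\U f=(f\circ\uu)\U,\qquad \V f=(f\circ\vv)\V\qquad(f\in\XX),$$
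and to $[\U,\V]$ commuting with $\U,\V$ and having $N$th power $1$. On generators the displayed relations are those of [Z], namely $\U\Y=\eps\Y\U$, $\V\Y=\Y\V$ and
$$\begin{array}{ll}
{\rm(P)}&\U\X=(\X+a)\U,\quad \V\X=(\X+b)\V,\quad \U\ZZ=\ZZ\U,\quad \V\ZZ=\Y\ZZ\V;\\[2pt]
{\rm(T)}&\U\X=\alpha\X\U,\quad \V\X=\beta\Y\X\V.
\end{array}$$
The assignment $\uu\mapsto\U$, $\vv\mapsto\V$ extends to an anti-homomorphism $\gamma\mapsto\U_\gamma$, and every element of $\Ac$ is a finite sum $\sum\U_\gamma f_\gamma$.

For an invariant set $R\subseteq\Omega$, let $\HH(R)$ be the span of the delta-functions $e_\omega$, $\omega\in R$. The algebra acts on it by multiplication and composition:
$$fe_\omega=f(\omega)e_\omega,\qquad \U_\gamma e_\omega=e_{\gamma\inv\omega}.$$
\emph{This action is faithful if $R$ is Zariski dense.} Indeed, $\sum\U_\gamma f_\gamma$ sends $e_\omega$ to $\sum f_\gamma(\omega)e_{\gamma\inv\omega}$, and the points $\gamma\inv\omega$ are distinct. If the operator is zero, each $f_\gamma$ vanishes on $R$ and so is zero.

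The lines $\F e_\omega$ are the joint eigenspaces of $\XX$ in $\HH(\Omega)$. They represent the set $\Max(\XX)=\Omega$ of one-dimensional $\XX$-modules, and we identify $\F e_\omega$ with $\omega$.
\epk

\bpk {\bf Reconstruction.}
A {\bf $*$-function} is a map $\sigma:M\to\F[N]$ with
$$\sigma(\uu\lambda)=\eps\sigma(\lambda),\qquad \sigma(\vv\lambda)=\sigma(\lambda).$$
These are the band and angular functions of [Z]. An example is $\sigma(\uu^m\vv^ns)=\eps^m$, $s\in S$. The real, or positively, oriented states are
$$\Max^+(\XX)=\{\omega\in\Omega:\ \xi(\omega)=\sigma(\p(\omega))\}.$$
\epk

\begin{Theo}\label{rec}
In both cases, and for every $*$-function, the following hold.
\begin{itemize}
\item[\rm(i)] There is a bijection $\Xi:\Max^+(\XX)\to\tM$.
\item[\rm(ii)] The operators $\U_\gamma$ permute $\Max(\XX)$ and preserve $\Max^+(\XX)$, and $\Xi(\U_\gamma L)=\gamma\inv\Xi(L)$ for $L\in\Max^+(\XX)$.
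\item[\rm(iii)] The map $\p:\Max^+(\XX)\to M$ is an $N$-to-$1$ surjection, and $\Xi$ is an isomorphism
$$(\Max^+(\XX),\U\inv,\V\inv,\p,\F)\cong(\tM,\uu,\vv,\p,\F).$$
\end{itemize}
\end{Theo}

\pf The functions $\xi$ and $\sigma\circ\p$ transform alike under $\uu$ and $\vv$, so the set where they agree is invariant. Its fibre over $\lambda$ is the fibre of $(\p,\xi)$ over $(\lambda,\sigma(\lambda))$, which has $N$ points. Lemma~\ref{emb} gives an isomorphism $j:\tM\to\Max^+(\XX)$. Put $\Xi=j\inv$, and recall that $\U_\gamma$ acts on eigenspaces as $\gamma\inv$. \qed

\noindent{\bf Remark.} The functional equations for the semi-definable functions of [Z] say exactly that they are the coordinates of a map $j:\tM\to\Omega$ commuting with $\tG$ and $\p$. So solutions exist by Lemma~\ref{emb}. For any solution, $\xi\circ j$ is $H$-invariant and hence equals $\sigma\circ\p$ for a $*$-function $\sigma$. Then $j$ serves as $\Xi\inv$. Its image is infinite and invariant, and $\tG$ permutes the components of the curve $\Omega$ transitively, so the image is dense. By \ref{alg} the operators on semi-definable functions therefore generate exactly $\Ac$, whichever solution is chosen.

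\bpk {\bf $C^*$-representation.}
Let $\F=\C$ and $\eps=e^{2\pi i/N}$. As in [Z], we adjoin a coordinate $w$, obtaining a variety $\Omega^\#$. In it we single out a real locus $R$.
\begin{itemize}
\item[(P)] Take $a=2\pi i/N$ and $b\in\R$. Let $\Omega^\#=\Omega\times\C$, with $w\circ\uu=w+a$ and $w\circ\vv=w$. Define $R$ by $w\in a\Z$, $\xi=e^w$ and $\mu-w\in\R$.
\item[(T)] Put $\delta=e^{2\pi i/N^2}$, and take $\alpha\in\delta\R_+$ and $\beta\in\R_+$. Define $\Omega^\#\subseteq\Omega\times\C$ by $w^N=\xi$, with $w\circ\uu=\delta w$ and $w\circ\vv=\xi w$. Define $R$ by $\mu/w\in\R_+$.
\end{itemize}
The commutator fixes $w$ in (P) and multiplies it by $\eps$ in (T), so $\tG$ acts on $\Omega^\#$, and $R$ is invariant. Define $\Ac^\#$ from $\Omega^\#$ as in \ref{alg}, writing $\W$ for $w$. Forgetting $w$ embeds $R$ in $\Max^+(\XX)$ for the $*$-function $\sigma(\lambda)=\eps^{[{\rm Re}(\lambda/a)]}$, respectively $\eps^{[N\arg\lambda/2\pi]}$, where $[\ ]$ is the integer part.
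\epk

\begin{Theo}\label{star}
Declare the $e_\omega$ orthonormal. Then $\Ac^\#$ acts faithfully on $\HH(R)$ and is closed under adjoints. The operators $\U,\V,\Y$, and $\ZZ$ in case {\rm(P)}, are unitary, and
$${\rm(P)}\ \ \W^*=-\W,\ \ \X^*=\X-2\W;\qquad {\rm(T)}\ \ \W^*=\W\inv,\ \ \X^*=\X\W^{-2}.$$
The operator norm, allowed to be infinite, satisfies $\|T^*T\|=\|T\|^2$.
\end{Theo}

\pf In (P), for fixed $\xi,\zeta$, the pair $(\mu-w,w)$ runs through a product of two infinite sets. In (T), for each of the finitely many $w$, there are infinitely many $\mu$. So $R$ is dense in $\Omega^\#$, and the argument of \ref{alg} gives faithfulness. The operators $\U,\V$ permute the basis. The other generators are diagonal, and the stated formulas are those for their complex conjugates on $R$. The norm identity follows from $\|T\psi\|^2=\langle T^*T\psi,\psi\rangle$ and $\|T^*\|=\|T\|$. \qed

\section{The metric limit}

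\bpk {\bf The gauge field.}
Let $\F=\C$. Write $\lambda=x+iy$ in case (P), and $\lambda=\exp(2\pi ix+y)$ with $x\in\R/\Z$ in case (T). Let $B=M\times U(1)$, with fibre coordinate $\tau=e^{2\pi i\varphi}$ and connection form $\theta=d\varphi-y\,dx$. The covariant derivatives and curvature are
$$\nabla_x=\partial_x-2\pi iy,\qquad\nabla_y=\partial_y,\qquad[\nabla_x,\nabla_y]=2\pi i .$$
On the torus, in the coordinates $z^1=e^{2\pi ix}$ and $z^2=e^y$, this reads
$$\nabla_{z^1}=\partial_{z^1}-\frac{\ln z^2}{z^1},\qquad \nabla_{z^2}=\partial_{z^2},\qquad [\nabla_{z^1},\nabla_{z^2}]=\frac1{z^1z^2}.$$
These are the two gauge fields of [Z]. Parallel transport along the axes is given by the flows
$$\uu_r(x,y,\tau)=(x+r,y,e^{2\pi iry}\tau),\qquad \vv_r(x,y,\tau)=(x,y+r,\tau).$$
They commute with rotations of the fibres and satisfy the familiar holonomy relation
\begin{equation}\label{hol}
\uu_r\vv_{r'}=e^{2\pi irr'}\,\vv_{r'}\uu_r .
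\end{equation}
Give $B$ the usual metric of a bundle with connection, $dx^2+dy^2+\theta^2$. Fibres have length $1$, and both flows have speed $1$.
\epk

\bpk {\bf The approximating structures.}
Choose steps $h,h'>0$, depending on $N$ and tending to $0$, with $hh'=1/N$.
\begin{itemize}
\item[(P)] Take $h=h'=1/\sqrt N$, $a=h$ and $b=ih'$.
\item[(T)] Take $h$ irrational, say $h=\pi/\sqrt N$, and $a=e^{2\pi ih}$, $b=e^{h'}$.
\end{itemize}
Then $a,b$ are independent. Write $\tM_N$ for the resulting $\PP_N$ or $\TT_N$.

Call a sequence $(k_N)$ of integers {\bf admissible} if $|k_Nh-r|\le h$ for some real $r$ and all $N$. It gives an operation symbol, interpreted as $\uu^{k_N}$ on $\tM_N$ and as $\uu_r$ on $B$. Symbols for $\vv$ are defined likewise, with $h'$. (We drop the monotonicity condition of [Z], which only enlarges the language.) All structures also have the field $\C$ and the map $\p$. The Hausdorff distance between two structures inside $B$ is the supremum of the Hausdorff distances between their universes and between corresponding graphs. Products carry the maximum metric.
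\epk

\begin{Theo}\label{lim}
In both cases $\tM_N$ embeds in $B$, over $M$, at Hausdorff distance at most $\max(h,h')+1/(2N)$ from $B$. Thus $B$, with its parallel transports, is the Hausdorff limit of the $\tM_N$.
\end{Theo}

\pf By (\ref{hol}), the commutator of $\uu_h$ and $\vv_{h'}$ is the rotation by $e^{-2\pi i/N}$. These two maps therefore make $B$ a $\tG$-space over $M$. Lemma~\ref{emb} embeds $\tM_N$ in $B$ with $N$ equally spaced points in every fibre, and on it $\uu^k=\uu_{kh}$ and $\vv^k=\vv_{kh'}$.

Any $t\in B$ is carried to some $t'\in\tM_N$ by at most $1/(2N)$ of a turn in its fibre. This settles the universes and the graphs of $\p$. The flows commute with rotations and have speed $1$, so for $k=k_N$
$$d(\uu^kt',\uu_rt)\le d(\uu_{kh}t',\uu_{kh}t)+d(\uu_{kh}t,\uu_rt)\le\frac1{2N}+h .$$
Hence every point of the graph of $\uu_r$ is this close to the graph of $\uu^k$. Taking $t=t'$ gives the converse. The same argument applies to $\vv$. \qed

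\bpk {\bf Comparison with [Z].}\label{compare}

\emph{The embedding.} In [Z] the cover is placed in $B$ as $M\times\C[N]$, with $r\in[0,1]$, $\vv=\vv_{h'}$ and
\begin{equation}\label{floor}
\uu(x,y,\tau)=(x+h,\,y,\,e^{2\pi i[y/h']/N}\tau).
\end{equation}
Again the commutator is the rotation by $e^{-2\pi i/N}$, so this is a copy of $\tM_N$ by Lemma~\ref{emb}. Here $\uu^k$ differs from $\uu_{kh}$ by $|kh|\,(y-h'[y/h'])\le(1+h)h'$ turns. So Theorem~\ref{lim} holds for this embedding too, with $(1+h)h'$ added to the bound.

\emph{The metric.} In the product metric $dx^2+dy^2+d\varphi^2$, the flow $\uu_r$ has speed $\sqrt{1+y^2}$. The same proof then gives convergence uniformly on each band $|y|\le L$, for either embedding. Global convergence in this metric is false. The sequence $k_N=1$, $r=0$, denoted $dt$ in [Z], names the identity of $B$. But at height $y=1/(2h)$ the map $\uu$ rotates the fibre by about half a turn, so its graph stays away from the diagonal. The estimate in [Z] omits the term $|k_Nh-r|\,|y|$, which the metric of the connection absorbs.

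\emph{The torus.} There [Z] uses (\ref{floor}) with $h=h'=1/N$. Then $a$ is a root of unity, so $G$ does not act freely and the structure is not $\TT_N$. Moreover, for $k\approx rN$ the map $\uu^k$ rotates the fibre by about $rNy$ turns and does not approach $\uu_r$. Relation (\ref{hol}) shows that the correct normalisation is $hh'=1/N$. With it, the limit is the connection that [Z] writes down.
\epk

\bigskip
\noindent{\bf References}
\medskip

\noindent[A] J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.
\smallskip

\noindent[HZ] E. Hrushovski and B. Zilber, \emph{Zariski geometries}, J. Amer. Math. Soc. 9 (1996), 1--56.
\smallskip

\noindent[M] D. Marker, \emph{Model Theory: An Introduction}, Springer, 2002.
\smallskip

\noindent[SSZ] V. Solanki, D. Sustretov and B. Zilber, \emph{Quantum harmonic oscillator as a Zariski geometry}, arXiv:0909.4415.
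\smallskip

\noindent[Su] D. Sustretov, \emph{Non-algebraic Zariski geometries}, D.Phil. thesis, University of Oxford, 2012.
\smallskip

\noindent[Z] B. Zilber, \emph{Non-commutative Zariski geometries and their classical limit}, arXiv:0707.0780 (2007); published in Confluentes Math. 2 (2010), 265--291.

\end{document}
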